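\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bf,compact,small]{titlesec}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the frame conditions\\ for polynomial--Gaussian windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(t)=P(t)e^{-ct^2}$, where $c>0$ and $P$ has degree $n$, and let $ab<1$.
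Lemvig proved that the Gabor system $\G(g,a,b)$ is a frame if $ab$ is
irrational, and also if $ab=p/q$ in lowest terms with $q-p>n$. We give a short
proof of both statements that quotes no result from Gabor analysis. Let $N$ be
the codimension of the closed span of the system in a weighted space of
continuous functions. If $N=0$, the system is a frame by the triangle
inequality. A Wronskian zero count gives $(1-ab)N\le n$, and the commutation
relation between translation and modulation shows that $abN$ is an integer.
The proof extends to nonseparable lattices.
\end{abstract}

\section{Main results}
\label{sec:results}

Write $T_xf(t)=f(t-x)$ and $M_\omega f(t)=e^{2\pi i\omega t}f(t)$. Given
$a,b>0$, a window $g\in L^2(\R)$ determines a Gabor system and a coefficient
map,
\[
  \G(g,a,b)=\{M_{bm}T_{ak}g : k,m\in\Z\},\qquad
  C_gf=\bigl(\langle f,M_{bm}T_{ak}g\rangle\bigr)_{k,m\in\Z}.
\]
The system is called a \emph{frame} when
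$A\|f\|_2^2\le\|C_gf\|_{\ell^2}^2\le B\|f\|_2^2$ holds on $L^2(\R)$ with
constants $A,B>0$. We consider the \emph{polynomial--Gaussian windows}
\begin{equation}
  g(t)=P(t)e^{-ct^2},\qquad c>0,\quad P\in\C[t]\setminus\{0\},\quad \deg P=n,
  \label{eq:window}
\end{equation}
a class that contains all Hermite functions. The following two theorems are
due to Lemvig~\cite{Lemvig}.

\begin{maintheorem}
\label{thm:irrational}
For every window \eqref{eq:window} and all $a,b>0$ such that $ab$ is
irrational and less than one, $\G(g,a,b)$ is a frame.
\end{maintheorem}

\begin{maintheorem}
\label{thm:rational}
For every window \eqref{eq:window} and all $a,b>0$ such that $ab=p/q$ with
coprime positive integers $p,q$ satisfying $q-p>n$, the system $\G(g,a,b)$ is
a frame.
\end{maintheorem}

We derive both theorems from the study of a single number. Consider the Banach
space
\[
  X=\bigl\{h\in C(\R): e^{|t|}h(t)\to0\text{ as }|t|\to\infty\bigr\},
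  \qquad \|h\|_X=\sup_{t\in\R}e^{|t|}|h(t)|.
\]
Let $Y$ be the closed linear span of $\G(g,a,b)$ in $X$, and let
$N=\dim X/Y$. For $ab<1$ we show that $N$ is finite and that
\begin{equation}
  N=0\ \Longrightarrow\ \G(g,a,b)\text{ is a frame},\qquad
  (1-ab)N\le n,\qquad abN\in\Z.
  \label{eq:three-facts}
\end{equation}
Under the hypotheses of either theorem, the last two facts leave only $N=0$.

\subsection{Known results and related work}

The case $n=0$ goes back to Lyubarskii~\cite{Lyubarskii} and to Seip and
Wallst\'en~\cite{SeipWallsten}. For general $n$, Gr\"ochenig and
Lyubarskii~\cite{GL} obtained the frame property for $ab<1/(n+1)$. Liehr,
Shafkulovska, and Taylor~\cite{LST} obtained it for $n\ge1$ on all lattices of
covolume $p/q$ with $p,q$ coprime and $q\ge np+2$. Some arithmetic condition
is needed, since Lyubarskii and Nes~\cite{LN} showed that odd windows of the
form \eqref{eq:window} fail at $ab=(q-1)/q$. Faulhuber and Petersen~\cite{FP}
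proved that the first Hermite function has no other exceptions below $ab=1$,
and \cite{Lemvig} extends their method to arbitrary degree.

The papers \cite{FP,Lemvig} are the closest to ours, and we keep their central
idea. The use of a Wronskian to turn a common differential relation into zeros
of high multiplicity is due to Faulhuber and Petersen. The multiplicity bound
for degree $n$ and its combination with Jensen's formula are due to Lemvig.
What changes is the space to which this idea is applied. Those papers work
with translates of one function in a Gaussian shift-invariant space, whereas
we work with the annihilator of $Y$. This simplifies the proof in three ways.
\begin{enumerate}
\item Both papers start from the characterization of Gabor frames by
Gr\"ochenig, Romero, and St\"ockler~\cite{GRS} through injectivity of
pre-Gramians on $\ell^\infty$. It is a substantial theorem, and in
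\cite{Lemvig} it is supplemented by Ron--Shen duality and a case distinction
on stable shifts. We use none of these. Their place is taken by
Proposition~\ref{prop:density}, which follows directly from Parseval's
identity.
\item In \cite{Lemvig} the differential relation holds along a line, and the
zeros are carried into the plane by quasi-periodicity, first of a Gaussian
series and then of its Wronskian. Here the relation holds on a planar lattice
from the outset, and its coefficients are read off from $P$. No Gaussian
series, auxiliary polynomial, or quasi-periodicity appears.
\item We do not have to prove that certain translates are independent, quote
a criterion for a Wronskian to be nonzero, or expand the derivatives of a
determinant. Any independent functionals will do, and one Vandermonde
determinant gives both the nonvanishing and the multiplicity.
\end{enumerate}

The remaining ingredients also have precedents. Gr\"ochenig
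\cite[Theorem~3.1]{Gro07} characterized lattice Gabor frames by density of the
span in the Feichtinger algebra, with a proof that passes to the adjoint
lattice and contains a related approximation step.
Proposition~\ref{prop:density} is an elementary variant of one implication. It
combines the standard Bessel estimate \cite[Chapter~6]{GroBook} and the
painless frames of Daubechies, Grossmann, and Meyer~\cite{DGM} with the usual
perturbation argument for frames. The transform \eqref{eq:transform} is the
Bargmann transform in another normalization; compare \cite{GL}. The formula
for the order of a Wronskian is classical in the theory of Weierstrass points
\cite[Section~III.5]{FK}, a connection noted in \cite{FP}. Taking determinants
in the commutation relation is a standard argument from the representation
theory of the Heisenberg group. The plan of proving that a kernel is
finite-dimensional and then removing it by shift invariance is carried out for
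totally positive windows, with different tools, in \cite{TP}.

\subsection{Outline}

The three assertions in \eqref{eq:three-facts} are proved in
Sections~\ref{sec:reduction}, \ref{sec:wronskian}, and~\ref{sec:proofs},
respectively. We rely only on textbook analysis: Parseval's identity, the
Hahn--Banach and Riesz representation theorems, uniqueness of the Fourier
transform of a measure, and Jensen's formula.

\section{Reduction to a density problem}
\label{sec:reduction}

The commutation relation
\begin{equation}
  M_bT_a=e^{2\pi iab}\,T_aM_b
  \label{eq:commutation}
\end{equation}
shows that each operator $M_{bm}T_{ak}$ permutes $\G(g,a,b)$ up to unimodular
factors. It also shows that $\|C_{g'}f\|_{\ell^2}=\|C_gf\|_{\ell^2}$ for every
$g'\in\G(g,a,b)$. So if a finite linear combination of elements of $\G(g,a,b)$
is a window with a lower frame bound, then $g$ has one too. We obtain such a
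combination by approximating a window of small support.

\begin{proposition}[Density criterion]
\label{prop:density}
Let $g\in X$ and $ab<1$. If the span of $\G(g,a,b)$ is dense in $X$, then
$\G(g,a,b)$ is a frame.
\end{proposition}

\begin{proof}
Let $f\in L^2(\R)$ and $h\in X$. Parseval's identity for the
$1/b$-periodizations of the integrable functions $f\,\overline{T_{ak}h}$ gives
\begin{equation}
  \|C_hf\|_{\ell^2}^2=\frac1b\sum_{k\in\Z}\int_0^{1/b}
  \Bigl|\sum_{j\in\Z}f(t+j/b)\,\overline{h(t+j/b-ak)}\Bigr|^2dt.
  \label{eq:parseval}
\end{equation}
For $d>0$ put $s_d=\sup_t\sum_{j\in\Z}e^{-|t+jd|}<\infty$. By the
Cauchy--Schwarz inequality, the integrand is at most
$s_{1/b}\|h\|_X\sum_j|f(t+j/b)|^2|h(t+j/b-ak)|$. With $K^2=s_as_{1/b}/b$ we
get
\begin{equation}
  \|C_hf\|_{\ell^2}^2
  \le\frac{s_{1/b}\|h\|_X}{b}\int_\R|f(t)|^2\sum_{k\in\Z}|h(t-ak)|\,dt
  \le K^2\|h\|_X^2\|f\|_2^2.
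  \label{eq:bessel}
\end{equation}
Taking $h=g$ gives the upper frame bound.

Since $a<1/b$, there is a continuous function $\gamma$ that equals $\sqrt b$
on $[0,a]$ and is supported in an interval shorter than $1/b$. For $h=\gamma$
the inner sum in \eqref{eq:parseval} has at most one nonzero term, so
\[
  \|C_\gamma f\|_{\ell^2}^2
  =\frac1b\int_\R|f(t)|^2\sum_{k\in\Z}|\gamma(t-ak)|^2\,dt\ge\|f\|_2^2.
\]
By density, there is a finite sum $h=\sum_\ell\lambda_\ell g_\ell$ with
$g_\ell\in\G(g,a,b)$ and $K\|\gamma-h\|_X\le1/2$. The triangle inequality and
\eqref{eq:bessel} now yield
\[
  \|f\|_2\le\|C_hf\|_{\ell^2}+\|C_{\gamma-h}f\|_{\ell^2}
  \le\Bigl(\sum_\ell|\lambda_\ell|\Bigr)\|C_gf\|_{\ell^2}+\tfrac12\|f\|_2 .
\]
This is the lower frame bound, with $A=(2\sum_\ell|\lambda_\ell|)^{-2}$.
\end{proof}

\section{Wronskians and a missing order of vanishing}
\label{sec:wronskian}

We write $\ord_\zeta F$ for the order of vanishing of $F$ at $\zeta$, so that
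$\ord_\zeta F=0$ means $F(\zeta)\ne0$.

\begin{lemma}
\label{lem:wronskian}
Let $U$ be a space of entire functions of finite dimension $L>n\ge0$, and let
$W=\det\bigl(F_j^{(r)}\bigr)_{r,j=0}^{L-1}$ be the Wronskian of a basis
$F_0,\dots,F_{L-1}$ of $U$. Suppose that no $F\in U$ has order exactly $n$ at
$\zeta\in\C$. Then $W\not\equiv0$ and $\ord_\zeta W\ge L-n$.
\end{lemma}

\begin{proof}
We may take $\zeta=0$. A change of basis multiplies $W$ by a nonzero constant.
After Gaussian elimination on the Taylor coefficients, we may therefore assume
that $F_j(z)=z^{e_j}+O(z^{e_j+1})$ with $0\le e_0<\dots<e_{L-1}$. As $z\to0$,
\[
  z^{r-e_j}F_j^{(r)}(z)\longrightarrow e_j(e_j-1)\cdots(e_j-r+1).
\]
The limit is a monic polynomial of degree $r$ evaluated at $e_j$, so row
operations turn the matrix of limits into the Vandermonde matrix $(e_j^r)$.
With $w=\sum_j(e_j-j)$, it follows that
\[
  z^{-w}W(z)\longrightarrow\prod_{i<j}(e_j-e_i)\ne0.
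\]
Thus $W\not\equiv0$ and $\ord_0W=w$. We have $e_j\ge j$ for all $j$, and
$e_n\ne n$ by hypothesis. Hence $e_j\ge j+1$ for $n\le j\le L-1$, and
$w\ge L-n$.
\end{proof}

\begin{proposition}[Codimension bound]
\label{prop:codimension}
Let $g$ be as in \eqref{eq:window} and $ab<1$. Then $\dim X/Y\le n/(1-ab)$.
\end{proposition}

\begin{proof}
By the Hahn--Banach theorem, it suffices to prove $(1-ab)L\le n$ whenever $V$
is a space of finite dimension $L$ consisting of bounded functionals on $X$
that vanish on $Y$. This is clear for $L\le n$, so let $L>n$.

By the Riesz representation theorem, each $\mu\in V$ has the form
$\mu(h)=\int h(t)e^{|t|}\,d\nu(t)$ with a finite complex measure $\nu$. Define
\begin{equation}
  F_\mu(z)=\mu\bigl(e^{-ct^2+zt}\bigr),\qquad z\in\C,
  \label{eq:transform}
\end{equation}
where $\mu$ acts in the variable $t$. Differentiation under the integral shows
that $F_\mu$ is entire and that $F_\mu^{(r)}(z)=\mu(t^re^{-ct^2+zt})$. Since
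$|t|^r\le r!\,e^{|t|}$,
\begin{equation}
  |F_\mu^{(r)}(z)|\le r!\,\|\mu\|\sup_{t\in\R}e^{-ct^2+(|\re z|+2)|t|}
  =r!\,\|\mu\|\,e^{(|\re z|+2)^2/(4c)}.
  \label{eq:growth}
\end{equation}
On the imaginary axis, $F_\mu$ is the Fourier transform of the finite measure
$e^{-ct^2+|t|}\,d\nu$. Hence $\mu\mapsto F_\mu$ is injective, and
$U=\{F_\mu:\mu\in V\}$ has dimension $L$.

Let $k,m\in\Z$ and $\zeta=2cak+2\pi ibm$. Expanding the square gives
\[
  M_{bm}T_{ak}g(t)=e^{-ca^2k^2}P(t-ak)\,e^{-ct^2+\zeta t}.
\]
Write $P(t-ak)=\sum_{r=0}^np_rt^r$, where $p_n\ne0$, and apply $\mu\in V$ to
both sides. We obtain
\[
  \sum_{r=0}^np_rF_\mu^{(r)}(\zeta)=0.
\]
Therefore no function in $U$ has order exactly $n$ at $\zeta$. By
Lemma~\ref{lem:wronskian}, the Wronskian $W$ of a basis of $U$ is not
identically zero and vanishes to order at least $L-n$ at every point of the
lattice $2ca\Z+2\pi ib\Z$.

The cells of this lattice have area $4\pi cab$. So the number $Z(s)$ of zeros
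of $W$ in $|z|\le s$, counted with multiplicity, is at least
$(1+o(1))(L-n)s^2/(4cab)$ as $s\to\infty$. On the other hand,
\eqref{eq:growth} gives
$\log|W(Re^{i\theta})|\le LR^2\cos^2\theta/(4c)+O(R)$, uniformly in $\theta$.
By Jensen's formula, as $R\to\infty$,
\[
  (1+o(1))\frac{(L-n)R^2}{8cab}
  \le\int_1^R\frac{Z(s)}{s}\,ds
  =\frac1{2\pi}\int_0^{2\pi}\log|W(Re^{i\theta})|\,d\theta+O(1)
  \le\frac{LR^2}{8c}+O(R).
\]
Comparing the coefficients of $R^2$ gives $L-n\le abL$, as required.
\end{proof}

\section{Proofs of Theorems 1 and 2}
\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:irrational} and~\ref{thm:rational}]
In both theorems $ab<1$. Suppose that $\G(g,a,b)$ is not a frame. By
Propositions~\ref{prop:density} and~\ref{prop:codimension}, the dimension $N$
of $X/Y$ satisfies $1\le N\le n/(1-ab)$.

The operators $T_a^{\pm1}$ and $M_b^{\pm1}$ are bounded on $X$ and map $Y$
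into itself. Hence $T_a$ and $M_b$ induce invertible operators on $X/Y$, and
these still satisfy \eqref{eq:commutation}. Taking determinants gives
$e^{2\pi iabN}=1$, that is, $abN\in\Z$.

In particular $ab$ is rational, which proves Theorem~\ref{thm:irrational}. If
$ab=p/q$ in lowest terms, then $q$ divides $N$, and so
\[
  q-p=(1-ab)q\le(1-ab)N\le n.
\]
This proves Theorem~\ref{thm:rational}.
\end{proof}

\begin{example}
Let $g(t)=te^{-ct^2}$, $a=1/2$, and $b=1$. Since $g$ is odd, the two
independent functionals $h\mapsto\sum_{j\in\Z}h(j)$ and
$h\mapsto\sum_{j\in\Z}h(j+1/2)$ vanish on $\G(g,a,b)$. Thus $N=2$, and the
bound in Proposition~\ref{prop:codimension} is attained.
\end{example}

\begin{remark}[Nonseparable lattices]
The proof also works for complex $c$ with $\re c>0$. One replaces $c$ by
$\re c$ in \eqref{eq:growth} and in the zero count, noting that the cells of
$2ca\Z+2\pi ib\Z$ have area $4\pi ab\re c$. For fixed $n$, this larger class
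of windows is preserved by dilations, by multiplication by $e^{i\eta t^2}$
with $\eta\in\R$, and by the Fourier transform. For any lattice
$\Lambda\subset\R^2$ of covolume $\alpha$, there is a finite product $S$ of
these unitary operators that maps the Gabor system of $g$ along $\Lambda$ onto
$\G(Sg,\alpha,1)$, up to unimodular factors \cite[Section~9.4]{GroBook}. Hence
both theorems hold for every lattice, with its covolume in place of $ab$.
\end{remark}

\section{Declaration of use of generative AI}

The argument and the text of this note were produced by an AI system (Claude,
Anthropic).

\begin{thebibliography}{99}
\small

\bibitem{DGM}
I.~Daubechies, A.~Grossmann, and Y.~Meyer,
Painless nonorthogonal expansions,
\emph{J. Math. Phys.} 27 (1986), 1271--1283.

\bibitem{TP}
J.~de Dios Pont, K.~Gr\"ochenig, L.~Liehr, I.~Shafkulovska, and M.~A. Taylor,
Gabor frames of totally positive functions: a complete characterization,
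arXiv:2608.04992, 2026.

\bibitem{FK}
H.~M. Farkas and I.~Kra,
\emph{Riemann Surfaces}, 2nd ed., Springer, New York, 1992.

\bibitem{FP}
M.~Faulhuber and P.~Petersen,
The frame set of the first Hermite function,
arXiv:2609.02610, 2026.

\bibitem{GroBook}
K.~Gr\"ochenig,
\emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{Gro07}
K.~Gr\"ochenig,
Gabor frames without inequalities,
\emph{Int. Math. Res. Not. IMRN} (2007), Art.\ ID rnm111.

\bibitem{GL}
K.~Gr\"ochenig and Yu.~Lyubarskii,
Gabor frames with Hermite functions,
\emph{C. R. Math. Acad. Sci. Paris} 344 (2007), 157--162.

\bibitem{GRS}
K.~Gr\"ochenig, J.~L. Romero, and J.~St\"ockler,
Sampling theorems for shift-invariant spaces, Gabor frames, and totally
positive functions,
\emph{Invent. Math.} 211 (2018), 1119--1148.

\bibitem{Lemvig}
J.~Lemvig,
On the Gabor frame set of polynomial--Gaussian windows,
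arXiv:2611.05337, 2026.

\bibitem{LST}
L.~Liehr, I.~Shafkulovska, and M.~A. Taylor,
Derivatives of theta functions and a problem of Lyubarskii and Nes,
arXiv:2609.27846, 2026.

\bibitem{Lyubarskii}
Yu.~Lyubarskii,
Frames in the Bargmann space of entire functions,
in \emph{Entire and Subharmonic Functions}, Adv. Soviet Math. 11,
Amer. Math. Soc., 1992, 167--180.

\bibitem{LN}
Yu.~Lyubarskii and P.~G. Nes,
Gabor frames with rational density,
\emph{Appl. Comput. Harmon. Anal.} 34 (2013), 488--494.

\bibitem{SeipWallsten}
K.~Seip and R.~Wallst\'en,
Density theorems for sampling and interpolation in the Bargmann--Fock
space~II,
\emph{J. Reine Angew. Math.} 429 (1992), 107--113.

\end{thebibliography}

\end{document}
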